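\documentclass[prl,amsmath,amssymb,twocolumn]{revtex4}

\begin{document}

\title{Translationally invariant discrete kinks and resonances at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A discretisation of the $\phi^4$ theory is exceptional if its stationary kink can occupy any position on the lattice. The known constructions give sufficient conditions only. We prove a necessary and sufficient algebraic condition for the general symmetric cubic nearest-neighbour model at small lattice spacing: the Taylor coefficients of its one-dimensional map, as functions of the multiplier, must have poles at only finitely many roots of unity. The models free of such resonances are exactly the first two families of Barashenkov, Oxtoby and Pelinovsky. Near the Bender-Tovbis model there are no other exceptional discretisations with constant coefficients, so neither family can be enlarged. When the coefficients may depend on the spacing, the known list is incomplete: we find a fourth family, with an explicit kink.
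\end{abstract}

\pacs{05.45.Yv, 63.20.Pw}

\maketitle

The $\phi^4$-equation, $\phi_{tt}=\phi_{xx}+\frac12\phi(1-\phi^2)$, is the standard model of a domain wall in field theory and condensed matter physics. Its stationary kink, $\tanh\frac12(x-x^{(0)})$, has a free position parameter. In the lattice versions of the equation,
\begin{equation}
\ddot\phi_n=\frac{\phi_{n+1}-2\phi_n+\phi_{n-1}}{h^2}
+f(\phi_{n-1},\phi_n,\phi_{n+1}),
\label{lattice}
\end{equation}
where $f(\phi,\phi,\phi)=\frac12\phi(1-\phi^2)$, this parameter is usually lost and the kink is pinned. We say that (\ref{lattice}) has \emph{translationally invariant kinks} if there is a continuous, strictly increasing function $g$, with $g(\pm\infty)=\pm1$, such that $\phi_n=g(n-x^{(0)})$ is a stationary solution for every real $x^{(0)}$.

The first examples are due to Speight and Ward \cite{SW}, Bender and Tovbis \cite{BT}, and Kevrekidis \cite{K}. Barashenkov, Oxtoby and Pelinovsky (BOP) \cite{BOP} noticed that such kinks are orbits of a map $\phi_{n+1}=F(\phi_n)$. Starting from suitable maps, they built three two-parameter families of cubic nonlinearities. The first of these (see also \cite{DKY}) and the second have constant coefficients. The third depends on $h$ and has a $\tanh$-shaped kink. Later work introduced discretised first integrals \cite{DKYF}, found elliptic and $\tanh$ solutions for further cubic models \cite{KDS}, and treated other potentials \cite{other}; a review is given in \cite{DK}.

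All these constructions supply sufficient conditions. The available necessary condition is the vanishing of Stokes constants, which in general have to be computed numerically \cite{BOP,OPB}. It has therefore been unclear how far the known models are from answering the question posed in \cite{BOP}: which discretisations have translationally invariant kinks? In this note we give a condition that is both necessary and sufficient, use it to prove completeness results, and construct a new family.

We write $(u,v,w)$ for $(\phi_{n-1},\phi_n,\phi_{n+1})$ and put
\[
s=u+w-2v,\qquad p=(w-v)(v-u).
\]
As in \cite{BOP}, we take $f=\frac12v-Q$, where $Q$ is a real homogeneous cubic, symmetric in $u$ and $w$. (A linear term proportional to $s$ can be absorbed in $h$.) The products $v^3$, $v^2s$, $vs^2$, $s^3$, $vp$, $sp$ are a basis of such cubics, so the general $Q$ with $Q(1,1,1)=\frac12$ is
\begin{multline}
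Q=\tfrac12v^3+(\tfrac14+\alpha)v^2s+\alpha v(p+s^2)\\
+(\alpha^2+\delta)s(2p+s^2)
+\beta\left(vp-\tfrac12v^2s+\alpha sp\right)\\
+\rho_3v^2s+\rho_4sp .
\label{Q}
\end{multline}
Until further notice, its five parameters do not depend on $h$. The stationary equation is
\begin{equation}
E\equiv h^{-2}s+\tfrac12v-Q=0.
\label{E}
\end{equation}
In these coordinates the union of the first two BOP families is the set
\begin{equation}
\rho_3=\rho_4=\beta\delta=0.
\label{V}
\end{equation}
The first family has $\beta=0$. The second has $\delta=0$, with the same $\alpha$ and $\beta$ as in \cite{BOP}. The origin is the Bender-Tovbis model, $Q=\frac14v^2(u+w)$.

Our approach is to expand the map at the vacuum and let its multiplier be complex:
\begin{equation}
F(1+y)=1+\lambda y+\sum_{k\ge2}a_k(\lambda)y^k .
\label{F}
\end{equation}
Substitute $u=F^{-1}(v)$ and $w=F(v)$ in (\ref{E}). The linear terms give
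\begin{equation}
h^{-2}=b+1/\mu,\qquad \mu=\lambda+\lambda^{-1}-2,
\label{mu}
\end{equation}
where $b=\frac14+\alpha-\frac12\beta+\rho_3$ is the coefficient of $v^2s$ in $Q$. At order $y^k$, the coefficient $a_k$ enters $E$ only through the term
\begin{equation}
\mu^{-1}(1-\lambda^{-k-1})\,a_k\,y^k .
\label{rec}
\end{equation}
Hence $a_k$ is uniquely determined. It is a polynomial over $\mathbb Q$ in $\lambda^{\pm1}$ and the five parameters, divided by a product of factors $1-\lambda^j$. We call a root of unity of order $L\ge3$ a \emph{resonance} of $Q$ if some $a_k$ has a pole there.

There is also a formal expansion about the continuum limit. In terms of $\psi=h\phi$ and $K=h^2$, Eq.~(\ref{E}) reads $s+\frac12Kv-Q=0$. We look for the map in the form
\begin{equation}
\psi_{n+1}-\psi_n=d(x,K)=\tfrac12(K-x^2)+\sum_{j\ge2}d_j,
\label{d}
\end{equation}
where $x=\frac12(\psi_n+\psi_{n+1})$ and $d_j$ is a homogeneous polynomial of degree $j$ in $x^2$ and $K$. Since $d$ is even, the residual of the equation is odd. To lowest order, $d_j$ contributes $\frac12\partial_x[(K-x^2)d_j]$ to it. An odd polynomial has exactly one antiderivative divisible by $K-x^2$, so the series (\ref{d}) exists and is unique for every $Q$. A fixed point of (\ref{d}) is a constant solution of the equation, so $d$ is divisible by $K-x^2$.

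Our main result is the following.

\smallskip
(A) \emph{For every $Q$ of the form (\ref{Q}), these four properties are equivalent:}

(i) \emph{translationally invariant kinks exist for a sequence of spacings $h_j\to0$;}

(ii) \emph{they exist for all sufficiently small $h$;}

(iii) \emph{the series (\ref{d}) converges near $x=K=0$;}

(iv) \emph{$Q$ has only finitely many resonances.}
\smallskip

We call such a $Q$ \emph{exceptional}. Two further statements identify exceptional models explicitly.

\smallskip
(B) \emph{The models (\ref{V}) have no resonances. Every other $Q$ has a resonance of order $3$, $4$ or $5$.}

(C) \emph{In a neighbourhood of the Bender-Tovbis model in the five-dimensional parameter space, $Q$ is exceptional if and only if (\ref{V}) holds.}
\smallskip

We begin with (A). Clearly (ii) implies (i). If (iii) holds and $h$ is small, then (\ref{d}) defines an increasing map $F$ of $[-h,h]$ onto itself which moves every interior point to the right. Interpolating monotonically between a point and its image, and then iterating, we obtain the function $g$. Thus (iii) implies (ii).

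To deduce (iii) from (i) we construct, for every $Q$, a curve which depends analytically on $K$ and coincides with the kink curve whenever the latter exists. For small $r>0$ set $\psi=rU$, $\kappa=K/r^2$, and
\[
X=\tfrac12(U_n+U_{n+1}),\qquad P=(U_{n+1}-U_n)/r .
\]
On bounded sets of complex $X$, $P$ and $\kappa$, the stationary equation defines a holomorphic map
\[
T(X,P)=\left(X+rP,\;P+\tfrac12rX(X^2-\kappa)\right)+{\cal O}(r^2).
\]
The reflection $X\to-X$ conjugates $T$ to $T^{-1}$. As $r\to0$, the iterates $T^{\lfloor t/r\rfloor}$ converge, uniformly near compact pieces of orbits, to the flow of
\begin{equation}
X'=P,\qquad P'=\tfrac12X(X^2-\kappa).
\label{flow}
\end{equation}

Let $q_0(X)=-\frac12X^2$. Let $\cal B$ be the set of functions $q$, holomorphic in $|X|<\frac12$, with $\|q-q_0\|\le\varepsilon$ in the supremum norm. Denote by $D_\pm$ the half-discs $|X|\le1$, $\pm\,{\rm Re}\,X\ge0$. For $\kappa=0$ the graph $P=q_0(X)$ is invariant under the flow, and on it $X(t)=X/(1+tX/2)$. If $X\in D_\pm$, then $|X(\pm8)|\le\frac14$. Put $N=\lfloor8/r\rfloor$. For small $\varepsilon$, $r$ and $\kappa$, the map $T^{\mp N}$ therefore carries a piece of the graph of any $q\in\cal B$ onto the graph of a holomorphic function $q^\pm$, defined in a neighbourhood of $D_\pm$.

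At $\kappa=0$ the flow conserves $P^2-\frac14X^4$. So in the limit $r=\kappa=0$, the derivative of $q\mapsto q^\pm$ at $q_0$ takes a variation $\chi$ to
\[
(1\pm4X)^{-2}\,\chi\bigl(X(\pm8)\bigr).
\]
On the semicircle bounding $D_\pm$, the prefactor is smaller than $\frac1{16}$ in modulus. The maps $q\mapsto q^\pm$ are holomorphic, so their derivatives converge along with them. We can thus fix $\varepsilon<\frac1{16}$, and then $r_0$ and $\kappa_0<\varepsilon$, such that on the semicircles
\begin{equation}
|q_1^\pm-q_2^\pm|\le\tfrac18\|q_1-q_2\|,\qquad
|q_1^\pm-q_0|\le\tfrac14\varepsilon
\label{est}
\end{equation}
for all $q_1,q_2\in\cal B$, $r\le r_0$ and $|\kappa|\le\kappa_0$. The same constants serve for all nearby $Q$. Define
\[
({\cal C}q)(X)=\frac1{2\pi i}\oint_{|Y|=1}\frac{q^\pm(Y)\,dY}{Y-X},
\qquad |X|<\tfrac12,
\]
taking $q^+$ on the right semicircle and $q^-$ on the left. By (\ref{est}), $\cal C$ maps $\cal B$ into itself and is a contraction with constant $\frac14$. Its fixed point $q_*$ is even in $X$ and holomorphic in $\kappa$.

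Call $q\in\cal B$ invariant if $T$ maps the part of its graph over $|X|<\frac14$ into its graph. In that case $q^+=q^-=q$ near $X=0$. The functions $q^\pm$ then continue $q$ analytically to the closed unit disc, where $|q-q_0|\le\frac14\varepsilon$ by the maximum principle. This has two consequences. First, $q=q_*$, by Cauchy's formula. Second, for $1\le c\le2$ the function $c^{-2}q(cX)$ lies in $\cal B$ and is invariant for the parameters $(cr,\kappa/c^2)$, which describe the same lattice. By repeating this step we can raise $r$ to $r_0$, however small it was initially.

Now let $h=h_j$ with $j$ large, and choose $r=h/\sqrt{\kappa_0}$, so that $\kappa=\kappa_0$. The points $(\pm\sqrt{\kappa_0},0)$ are saddles of $T$. As $r\to0$, their local separatrices converge, as holomorphic graphs, to those of (\ref{flow}), because local invariant manifolds depend continuously on the hyperbolic map $T^{\lfloor1/r\rfloor}$ (cf.\ \cite{FS}). On the curve $P=\frac12(\kappa_0-X^2)$, each point with $|X|\le\frac12$ and ${\rm Re}\,X\le0$ has a bounded backward orbit tending to $-\sqrt{\kappa_0}$. Iterating for a bounded time, we extend the unstable separatrix of $T$ to a graph over a neighbourhood of this half-disc, uniformly close to $\frac12(\kappa_0-X^2)$. The stable separatrix of $+\sqrt{\kappa_0}$ extends in the same way over the right half-disc.

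A monotone kink has second differences ${\cal O}(h^2)$ and total variation $2$, hence steps ${\cal O}(h)$. It is therefore an orbit of $T$, and it lies on both separatrices. When $x^{(0)}$ varies continuously, the two graphs agree on a real interval around $X=0$, and so they join into an invariant $q\in\cal B$. Raising $r$, we conclude that $q_*$ is invariant for $r=r_0$ and $\kappa=h_j^2/r_0^2$, and vanishes at $X=\pm\sqrt\kappa$.

Both properties are holomorphic identities in $\kappa$. They hold on a sequence tending to zero, and hence for all $|\kappa|<\kappa_0$. Consequently, $r_0^2\,q_*(x/r_0)$ is an even analytic solution for $d(x,K)$, divisible by $K-x^2$. The lowest-order terms of the equation force the quotient to be $0$ or $\pm\frac12$ at the origin, and the closeness of $q_*$ to $q_0$ selects $+\frac12$. By uniqueness, this solution is the series (\ref{d}), which proves (iii).

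It remains to connect (iii) with (iv). Re-expand the formal map (\ref{d}) in powers of $\psi_n-h$. The coefficients are power series in $h$. By the uniqueness of (\ref{F}), they are
\[
b_k=h^{1-k}a_k(\lambda),\qquad \lambda=1-h+{\cal O}(h^2).
\]
In particular, each $b_k$ is regular at $\lambda=1$. If (iii) holds, all the $b_k$ are regular in one disc, so there are no resonances near $\lambda=1$.

Galois conjugation carries this information around the unit circle. The parameters of $Q$ generate a finitely generated field. Its intersection with the field generated by all roots of unity lies in $\mathbb Q(e^{2\pi i/M})$ for some $M$. Suppose that $e^{2\pi il/L}$ is a resonance of order $L$. Then so is $e^{2\pi il'/L}$, for every $l'$ coprime to $L$ with $l'\equiv l$ modulo $\gcd(M,L)$. The number $L$ has at most $\log_2L$ prime factors. By the prime number theorem for arithmetic progressions, $l'$ can therefore be taken to be a prime of size $o(L)$. Thus infinitely many resonances would have to accumulate at $\lambda=1$, and (iii) implies (iv).

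Conversely, assume (iv). Choose a small closed disc centred at $\lambda=1$ and free of resonances. Its boundary crosses the unit circle transversally at two points, $\lambda_\pm$. At the other boundary points the vacuum is hyperbolic, with eigenvalues $\lambda^{\pm1}$ that stay apart and with uniformly bounded nonlinear terms. The stable manifold theorem gives the two separatrices as Lipschitz graphs in any bidisc where the Lipschitz constant of the nonlinear terms is at most a small fixed multiple of $\bigl||\lambda|-1\bigr|$. The radius of the bidisc can be taken proportional to $\bigl||\lambda|-1\bigr|$. Hence, by Cauchy's estimates,
\[
\bigl|(\lambda-\lambda_+)^k(\lambda-\lambda_-)^k\,b_k\bigr|\le C^k
\]
on the boundary, with $C$ independent of $k$. The maximum principle extends the bound to the interior. On a smaller disc the $b_k$ thus grow at most geometrically, and (iii) follows. This completes the proof of (A).

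Related ideas occur in other settings. The maximum principle in the multiplier is used in Yoccoz's work on linearisation \cite{Y}. For unfoldings of parabolic points in one variable, nontrivial analytic invariants are known to show up at resonant parameter values \cite{MRR}. Condition (iv) also resembles Di Vizio's arithmetic criterion for linear $q$-difference equations \cite{DV}.

Two consequences of (A) are immediate. A model that is not exceptional has no translationally invariant kinks on a whole interval $0<h<h_0$. Also, the absence of resonances beyond a given order is a system of polynomial equations with rational coefficients. So the exceptional models form a countable union of algebraic sets.

We turn to (B). Let $\Lambda=(1+\lambda)^2/(1-\lambda)^2=1+4/\mu$, and
\begin{align*}
H(u,v)&=1-uv-2\alpha(v-u)^2,\\
W(u,v)&=H^2-\Lambda(v-u)^2+4\delta(v-u)^4 .
\end{align*}
The two constructions of \cite{BOP} can be merged into one identity, valid for every $Q$:
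\begin{multline}
E=\frac{W(u,v)-W(v,w)}{4(w-u)}+\rho_3(1-v^2)s-\rho_4sp\\
-\tfrac12\beta\left[(w-v)H(u,v)-(v-u)H(v,w)\right].
\label{id}
\end{multline}
Indeed, the fraction equals $(\frac14\Lambda+\alpha)s+\frac12v-Q_0$, where $Q_0$ is (\ref{Q}) with $\beta=\rho_3=\rho_4=0$. The square bracket equals $(1-v^2)s+2vp+2\alpha sp$, and (\ref{mu}) accounts for the terms linear in $s$.

Let $v=\tilde F(u)$ be the branch of $W=0$ through $(1,1)$ with slope $\lambda$. It is given by
\[
H=(v-u)R,\qquad R(u,v)=\sqrt{\Lambda-4\delta(v-u)^2},
\]
with $R(1,1)=(1+\lambda)/(1-\lambda)$. By the implicit function theorem, its Taylor coefficients $\tilde a_k$ are regular for $\lambda\ne\pm1$. When $u=\tilde F^{-1}(v)$ and $w=\tilde F(v)$, the bracket in (\ref{id}) is $p\,[R(u,v)-R(v,w)]$, and so
\begin{equation}
E=\rho_3S_3-\rho_4S_4-\beta\delta S_5,
\label{res}
\end{equation}
where
\[
S_3=(1-v^2)s,\quad S_4=sp,\quad
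S_5=\frac{2sp\,(w-u)}{R(u,v)+R(v,w)} .
\]

If (\ref{V}) holds, then $F=\tilde F$ and there are no resonances. Otherwise, note that for $v=1+y$ the expansions of $S_3$, $S_4$ and $S_5$ start with $-2\mu y^2$, $\mu^2y^3$ and $-\mu^3y^4$, respectively. The first nonvanishing term of (\ref{res}) is thus $c\mu^{k-1}y^k$, with $k=2$, $3$ or $4$ and a constant $c\neq0$. By (\ref{rec}), $F$ and $\tilde F$ agree below order $k$, while
\[
a_k=\tilde a_k-\frac{c\,\mu^k}{1-\lambda^{-k-1}} .
\]
This has poles at the roots of unity of order $k+1$, which proves (B).

It follows that the recipe of \cite{BOP} yields no further cubic models with constant coefficients, even if its polynomials are replaced by arbitrary smooth functions. Suppose that for all small $h$ the kinks of $Q$ obey $(v-u)^m=\tilde h^mV(u,v)$, with $m=1$ or $2$ and any $\tilde h(h)$. Here $V$ is smooth, symmetric and independent of $h$, and $V(\phi,\phi)=2^{-m}(1-\phi^2)^m$. Inserting (\ref{F}), we find at lowest order that $\tilde h^{-m}$ is a rational function of $\lambda$ whose only pole is at $\lambda=1$. At the next orders, each $a_k$ is obtained by dividing by a constant multiple of $(\lambda+1)^{m-1}/(\lambda-1)$. No resonances arise, and $Q$ satisfies (\ref{V}).

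To prove (C), we have to exclude a finite, nonzero number of resonances. Suppose that a sequence of exceptional models tends to the origin, with
\[
e=|\rho_3|+|\rho_4|+|\beta\delta|\ne0 .
\]
We may assume that $(\rho_3,\rho_4,\beta\delta)/e$ tends to a nonzero vector $(x_3,x_4,x_5)$. In the variables $X$ and $P$, with $r=r_0$ sufficiently small, the curve $v=\tilde F(u)$ is the graph of a function $\tilde q=\frac12(\kappa-X^2)+{\cal O}(r_0^2)$. This function is holomorphic in $|X|<2$ and belongs to $\cal B$. By (\ref{res}), its graph is invariant up to an error ${\cal O}(e)$, so ${\cal C}\tilde q-\tilde q={\cal O}(e)$. Since $\cal C$ is a contraction, $q_*-\tilde q={\cal O}(e)$ as well. For each fixed small $h$, Montel's theorem now gives a subsequence along which $(F-\tilde F)/e$ converges to a function $F_1$ holomorphic near $[-1,1]$.

At the origin of the parameter space, the kink is $\tanh(\theta+na)$ with $\tanh a=h/2$, and its map has derivative $(1-v^2)/(1-u^2)$ at $u$. Subtract (\ref{res}) from the equation for $F$ and divide by $e$. In the limit we obtain
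\[
(1-u^2)F_1(u)-(1-v^2)F_1(v)=\frac{h^2(1-v^2)\,S}{1-h^2v^2/4},
\]
where $S=x_3S_3-x_4S_4-x_5S_5$. The left-hand side telescopes, so the sum of the right-hand side along the kink is zero for all real $\theta$. This sum is meromorphic in $\theta$, and hence its principal parts vanish. (This way of testing a Melnikov sum is that of \cite{DR}.)

Put $\theta=\xi+i\pi/2$, $Z=\sinh^2\xi$, $\tau=\sinh^2a$ and $\Delta=Z-\tau$. At $n=0$ we have $v=\coth\xi$, $R=\coth a$, and
\begin{gather*}
s=\frac{2\tau v}{\Delta},\qquad p=\frac{\tau}{Z\Delta},\qquad
\frac{w-u}{R}=-\frac{2\tau}{\Delta},\\
1-v^2=-\frac1Z,\qquad
\frac{1-v^2}{1-h^2v^2/4}=-\frac{1+\tau}{\Delta}.
\end{gather*}
The summand is therefore a nonzero constant times
\[
x_3\Phi_2+\tau x_4\Phi_3-2\tau^2x_5\Phi_4,\qquad
\Phi_j=\frac{Z'}{2Z^2\Delta^j},
\]
where the prime denotes $d/d\xi$. The poles of $\Phi_j$ at $\xi=0,\pm a$ all contribute to the same pole of the sum. Let $M_j$ be the total of their third-order Laurent coefficients. The pole at $0$ gives $(-\tau)^{-j}$. The two poles at $\pm a$ together give $1/Z'^2$ for a term $Z'/(2\Delta^3)$, and $-Z''/Z'^4$ for a term $Z'/(2\Delta^4)$. At these points $Z'^2=4\tau(1+\tau)$ and $Z''=2(1+2\tau)$. Expanding $Z^{-2}$ in powers of $\Delta$, we find
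\begin{gather*}
\tau^2M_2=1,\qquad \tau^3M_3=-1+\frac1{4(1+\tau)},\\
\tau^4M_4=1-\frac1{2(1+\tau)}-\frac{1+2\tau}{8(1+\tau)^2}.
\end{gather*}
The relation $x_3M_2+\tau x_4M_3-2\tau^2x_5M_4=0$ must hold for all small $\tau>0$, and hence identically. But $M_2$, $M_3$ and $M_4$ have poles of orders $0$, $1$ and $2$ at $\tau=-1$. This forces $x_5=x_4=x_3=0$, a contradiction. The converse follows from (A) and (B), so (C) is proved.

In particular, a connected real-analytic family of exceptional models that contains the Bender-Tovbis model satisfies (\ref{V}) identically. Both BOP families contain that model, so no third parameter can be added to either of them.

The criterion also decides the small-$h$ behaviour of the model
\begin{equation}
Q=\tfrac12uw(u+w)-\tfrac14v(u^2+w^2),
\label{test}
\end{equation}
which was examined numerically in \cite{BOP} because its leading Stokes constant vanishes. For $K=0$ it has the solution $\psi_n=2/(z+n)$. If (\ref{d}) converged, the map would be $\psi/(1+\psi/2)+KF_1(\psi)+\dots$, with $F_1$ analytic and $F_1(0)=\frac12$. The function $G(z)=z^{-2}F_1(2/z)$ would be analytic at infinity, and the terms of order $K$ would give
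\begin{equation}
\frac{\Pi(z)G(z)}{(z-1)^2}+\frac{\Pi(-z)G(z-1)}{(z+1)^2}=-\frac1{z^2},
\label{G}
\end{equation}
with $\Pi=z^3-2z^2-3z+2$. This recurrence continues $G$ meromorphically to the whole plane, so $G$ is rational.

Let $z_-$ and $z_+$ be the leftmost and rightmost poles of $G$ in a class modulo $1$. If they are not integers, then $z_-$ and $-z_+-1$ are roots of $\Pi$ with an integer sum. This is impossible, because $\Pi$ is an irreducible cubic over $\mathbb Q$. For integer poles, the same comparison of terms in (\ref{G}) allows only $0$ and $-1$, with orders at most two. Thus $G=(\frac12z^2+Az+B)/[z^2(z+1)^2]$. Cancelling the double pole of (\ref{G}) at $z=1$ requires $A=-\frac12$, whereas $z=-1$ requires $A=\frac32$. Hence the series diverges, and the model (\ref{test}) has no translationally invariant kinks for any sufficiently small $h$.

Finally, we allow the coefficients to depend on $h$, as in the third BOP family. Here there are new models. For $0<h<\sqrt2$, define $a>0$ by $\cosh2a=2/(2-h^2)$, and let $\gamma=4\cosh^2a$ and $\bar v=u+w-v$.

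\smallskip
(D) \emph{For every real $\nu$, Eq.~(\ref{lattice}) with
\begin{multline}
f=\frac{1-\nu}{2}\,v\left(1-v\bar v+\frac p\gamma\right)\\
+\frac\nu2\,\bar v\left(1-v\bar v+\frac{(\gamma-1)^2}{\gamma}\,p\right)
\label{new}
\end{multline}
has the translationally invariant kink}
\begin{equation}
\phi_n=\frac{\sinh2\theta}{\cosh2\theta+\cosh a},\qquad
\theta=a(n-x^{(0)}).
\label{kink}
\end{equation}

The cubic (\ref{new}) has the required value $\frac12\phi(1-\phi^2)$ on constant configurations. The profile (\ref{kink}) is the mean of $\tanh(\theta-a/2)$ and $\tanh(\theta+a/2)$, so it increases from $-1$ to $1$. To verify the equation, put $C_j=\cosh2\theta+\cosh ja$. The addition formulas give
\[
v=\frac{\sinh2\theta}{C_1},\qquad
\bar v=\frac{\sinh2\theta}{C_3},\qquad
p=\frac{\sinh^22a}{C_1C_3}.
\]
Since $\sinh^22a=\gamma\sinh^2a$ and $\sinh3a=(\gamma-1)\sinh a$, the two large brackets in (\ref{new}) equal $\cosh a+\cosh3a$ divided by $C_3$ and by $C_1$, respectively. Therefore
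\begin{align*}
f&=\frac{(\cosh3a+\cosh a)\sinh2\theta}{2C_1C_3},\\
s&=\bar v-v=-\frac{(\cosh3a-\cosh a)\sinh2\theta}{C_1C_3}.
\end{align*}
The equation $s+h^2f=0$ reduces to $h^2=2\tanh a\tanh2a$, which is our definition of $a$.

No member of (\ref{new}) belongs to the three BOP families. Its cubic part has $\alpha=\nu/2$ and $\delta=-\alpha^2$, and the coefficient of $sp$ in $Q$ is
\[
\alpha\beta+\rho_4=-\nu(\gamma-1)^2/(2\gamma).
\]
Conditions (\ref{V}) would thus require $\nu=0$, but in that case $\rho_3=(\gamma-1)/(4\gamma)\ne0$. The third family has a $\tanh$-shaped kink, as do the models solved in \cite{KDS}. For a given model, the expansion of a kink's tail in powers of $t=e^{2\theta}$ is unique up to a rescaling of $t$. As a function of $t$, the profile (\ref{kink}) has two poles and $\tanh\theta$ has one, so no model supports both.

To summarise, we have shown that a cubic discretisation with constant coefficients is exceptional exactly when it has finitely many resonances. The first two BOP families comprise all the models without resonances, and all the exceptional models near that of Bender and Tovbis. With $h$-dependent coefficients there is a fourth family, Eq.~(\ref{new}). We have not excluded models with a finite, nonzero number of resonances away from the Bender-Tovbis point. Their absence is what remains to be proved for (\ref{V}) to be the complete list with constant coefficients.

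\end{document}
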